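\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Uniform asymptotics for the number of permutations without long increasing subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic number of permutations of $n$ letters with no increasing subsequence longer than $l$, uniformly in $l$. Below the critical value $2\sqrt n$, we give a closed formula with a uniform relative error bound. It contains Regev's formula and the exact asymptotics of the whole lower tail in Ulam's problem. We also prove that Bornemann's Stirling-type formula has relative error $O(n^{-2/3})$ for all $l$ at once. The main tool is Richardson extrapolation of a gamma-type operator to a negative value of its parameter, which recovers a Taylor coefficient of a Laplace transform from estimates on the real axis.

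\medskip\noindent
\textit{Keywords:} gamma-type operator; large deviations; longest increasing subsequence; Richardson extrapolation
\end{abstract}

\section{Introduction}

Many counting problems lead to a generating function which depends on a parameter, and whose coefficients are hard to estimate when the index and the parameter grow together. A classical instance is the following. Let $\ell_n$ be the length of the longest increasing subsequence of a uniform random permutation of $n$ letters, and let
\[
u_{n,l}:=n!\,P(\ell_n\le l),\qquad 1\le l\le n,
\]
be the number of permutations avoiding the pattern $12\cdots(l+1)$. We put $u_{n,l}=n!$ for $n<l$. If $U$ is Haar distributed on the unitary group $U(l)$, then (Gessel \cite{Ge}, Rains \cite{Ra})
\begin{equation}\label{gen}
Z_l(b):=E\e^{b\re\tr U}=\sum_{n=0}^\infty\frac{u_{n,l}}{n!^2}\Bigl(\frac b2\Bigr)^{2n}.
\end{equation}

An asymptotic equivalent of $u_{n,l}$ is known at the two ends of the range of $l$. For fixed $l$, Regev \cite{Re} proved that
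\begin{equation}\label{regev}
u_{n,l}\sim\sqrt{2\pi}\,K_l\,l^{2n+l^2/2}(2n)^{-(l^2-1)/2},\qquad K_l:=(2\pi)^{-l/2}\prod_{j=1}^{l-1}j!.
\end{equation}
At the other end, Baik, Deift and Johansson \cite{BDJ} proved that, uniformly in $l$,
\begin{equation}\label{bdj}
P(\ell_n\le l)=F(\xi)+o(1),\qquad \xi:=\frac{l-2\sqrt n}{n^{1/6}},
\end{equation}
where $F$ is the GUE Tracy--Widom distribution function. This determines $u_{n,l}$ when $\xi$ is bounded below. In between, that is, when $l\to\infty$ and $\xi\to-\infty$, the results we know of concern the logarithm of the probability. See \cite{LS,DZ} for large deviations and \cite{LMR} for moderate deviations.

Much more is known about $Z_l(b)$ for real $b$ (see, for instance, \cite{GW,Go,Jo,BBD}), and the difficulty lies in the passage to a single coefficient. The usual argument, based on monotonicity \cite{Jo}, shifts $n$ by more than $\sqrt n$. In the large deviation range, this changes the probability by a factor which is exponential in $\sqrt n$. The analytic methods of \cite{Ha,JS} avoid this loss, but ask for estimates in the complex plane which must be uniform in $l$. In this direction, Bornemann \cite{Bo1} proposed the saddle point approximation
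\begin{equation}\label{stir}
S_{n,l}:=\frac{2\,n!^2\,Z_l(b)}{(b/2)^{2n}\sqrt{2\pi N}},\qquad\text{where}\quad
b\frac{\dd}{\dd b}\log Z_l(b)=2n,\quad N=\Bigl(b\frac{\dd}{\dd b}\Bigr)^2\log Z_l(b).
\end{equation}
He proved that $u_{n,l}\sim S_{n,l}$ for fixed $l$, and observed numerically that the absolute error $|u_{n,l}-S_{n,l}|/n!$ appears to be $O(n^{-2/3})$ uniformly in $l$. In \cite{Bo2}, this was proved for bounded $\xi$, subject to a hypothesis on the complex zeros of $Z_l$. The whole range of $l$ at fixed $n$ also arises in recent work on a different question, Chen's log-concavity conjecture \cite{Xi,Li}.

Our purpose is to determine $u_{n,l}$ asymptotically for all $l$. We will show (Theorem \ref{main1}) that
\begin{equation}\label{closed}
u_{n,l}=\frac{2^{2n+1}\,n!^2\,K_l\,l^{2n+l^2/2}}{\Gamma(2n+1+l^2/2)}
\biggl(\frac{4n+l^2}{4n-l^2}\biggr)^{1/8}
\biggl(1+O\Bigl(\frac{nl^2}{(4n-l^2)^3}\Bigr)\biggr)
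\end{equation}
for $1\le l\le2\sqrt n-Cn^{1/6}$. The error tends to $0$ as soon as $\xi\to-\infty$, so (\ref{closed}) covers the entire gap between (\ref{regev}) and (\ref{bdj}). We will also show (Theorem \ref{main2}) that the \emph{relative} error of (\ref{stir}) is $O(n^{-2/3})$, uniformly in $1\le l\le n$ and without any hypothesis.

The method comes from Sang\"uesa \cite{Sa}. There, a real inversion formula for Laplace transforms is written as a gamma-type operator and accelerated by Richardson extrapolation. The error is then controlled through weighted derivative bounds which are uniform in a parameter. We use the same operator, but extrapolate it to a negative step, where it becomes Cauchy's coefficient formula (Sections \ref{s2} and \ref{s3}). In Section \ref{s4}, we bound the weighted derivatives of $\log Z_l$ uniformly in $l$. Section \ref{s5} contains the results on permutations.

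Throughout, $[x]$ is the integer part of $x$. The letters $C$ and $c$ denote positive constants which may change from line to line. Neither they nor the constants implied in $O(\cdot)$ and $\asymp$ depend on $n$, $l$, $b$ or $N$.

\section{The extrapolation procedure}\label{s2}

Let $(S(u),u\ge0)$ be a gamma process, so that $S(u)$ has density $\e^{-x}x^{u-1}/\Gamma(u)$. The gamma-type operator of \cite{Sa} is
\[
L_tg(x):=Eg\Bigl(\frac{S(tx)}{t}\Bigr),\qquad x\ge0,\ t>0.
\]
The combination $2L_{2t}-L_t$ studied in that paper extrapolates linearly, in the step $h=1/t$, to $h=0$. The value of interest to us is $h=-1$.

Fix a real number $N>0$ and write $z=N+\sqrt N\,w$. With a function $g(z)$ we associate $p(w):=g(N+\sqrt N\,w)$, and we put
\[
\Lambda_hp:=L_{1/h}g(N)=Ep(Y_h),\qquad Y_h:=\frac{hS(N/h)-N}{\sqrt N},\qquad h>0.
\]
For $|hs|<\sqrt N$, we have
\begin{equation}\label{mgf}
E\e^{sY_h}=\e^{-s\sqrt N}\Bigl(1-\frac{hs}{\sqrt N}\Bigr)^{-N/h}
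=\exp\Biggl(\sum_{j=2}^\infty\frac{h^{j-1}s^j}{jN^{j/2-1}}\Biggr).
\end{equation}
Hence $\mu_k(h):=EY_h^k$ is a polynomial in $h$ and $N^{-1/2}$ with non-negative coefficients, and
\begin{equation}\label{mom}
\mu_0=1,\qquad\mu_1=0,\qquad\mu_2=h,\qquad\mu_3=2h^2N^{-1/2}.
\end{equation}
In particular, if $p$ is a polynomial, then $\Lambda_hp$ is a polynomial in $h$ and makes sense for all complex $h$.

\begin{proposition}\label{hankel}
Let $\mathcal H$ be the contour which runs from $-\infty$ to $-N$ below the negative axis, goes once counterclockwise around $|z|=N$ and returns to $-\infty$. For every polynomial $p$,
\begin{equation}\label{hank}
\Lambda_{-1}p=\frac{\Gamma(N+1)}{2\pi i}\int_{\mathcal H}\e^zz^{-N-1}p(w)\,\dd z.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to take $g(z)=z^k$. Then $L_{1/h}g(N)=N(N+h)\cdots(N+(k-1)h)$, which equals $\Gamma(N+1)/\Gamma(N+1-k)$ at $h=-1$. By Hankel's formula for $1/\Gamma$, so does the right-hand side of (\ref{hank}).
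\end{proof}

We denote by $Tp$ the right-hand side of (\ref{hank}) with $\mathcal H$ replaced by the half-circle $|z|=N$, $\re z\ge0$. When $\mathcal H$ is replaced by the arc $|z|=N$, $|w|\le R/2$, we write $T_Rp$. The next result relates these functionals to Laplace transforms.

\begin{proposition}\label{cauchy}
Let $X$ be a bounded symmetric random variable and let $Z(\beta)=E\e^{\beta X}=\sum_na_n\beta^{2n}$. Given $n$, $b>0$ and $N>0$, define
\begin{equation}\label{defg}
p(w)=g(z):=\frac{Z(bz/N)}{Z(b)}\,\e^{N-z}\Bigl(\frac zN\Bigr)^{N-2n},\qquad z\notin(-\infty,0].
\end{equation}
Then
\begin{equation}\label{coef}
a_n=\frac{2Z(b)}{b^{2n}}\,\frac{N^N\e^{-N}}{\Gamma(N+1)}\,Tp.
\end{equation}
\end{proposition}

\begin{proof}
Apply Cauchy's formula on $|\beta|=b$ and substitute $\beta=bz/N$. As $Z$ is even, the right and left halves of the circle contribute equally.
\end{proof}

Finally, for an integer $M\ge1$, we define Richardson's extrapolation to $h=-1$ by
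\[
\Lambda^{[M]}p:=\sum_{j=1}^Mc_j\Lambda_{h_j}p,\qquad h_j:=\frac{j}{8M},\qquad c_j:=\prod_{i\ne j}\frac{1+h_i}{h_i-h_j}.
\]
Only real values of $w$ enter this expression. Its weights satisfy
\begin{equation}\label{weights}
\sum_{j=1}^M|c_j|\le\sum_{j=1}^M\frac{(9M)^{M-1}}{(j-1)!\,(M-j)!}=18^{M-1}\frac{M^M}{M!}\le\e^{4M}.
\end{equation}

\section{Error bounds for the extrapolation}\label{s3}

In this section, $N$ is assumed to be large enough. We first show that $\Lambda^{[M]}$ approximates $T_R$ on functions of moderate Gaussian growth. Two lemmas are needed.

\begin{lemma}\label{lmom}
\textup{(i)} If $0<a\le3/2$, $|h|\le a$ and $1\le k\le2N^{1/3}$, then $|\mu_k(h)|\le C\sqrt k\,(ka/\e)^{k/2}$.

\textup{(ii)} If $0<h\le1/8$ and $0<R\le N^{1/6}$, then $P(|Y_h|>R/2)\le C\e^{-R^2/4}$.
\end{lemma}

\begin{proof}
By the non-negativity of the coefficients, $|\mu_k(h)|\le\mu_k(a)\le k!\,s^{-k}E\e^{sY_a}$. For $s=\sqrt{k/a}$, the exponent in (\ref{mgf}) is $k/2+O(k^{3/2}N^{-1/2})=k/2+O(1)$, and (i) follows from Stirling's formula. For $s=\pm R$ and $h\le1/8$, the exponent is at most $R^2/16+O(1)$, and (ii) follows from Markov's inequality.
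\end{proof}

\begin{lemma}\label{larc}
Let $0<R\le N^{1/6}$.

\textup{(i)} For every continuous $p$, we have $|T_Rp|\le C\sup_{|w|\le R/2}|p(w)|$.

\textup{(ii)} If $Q$ is a polynomial of degree at most $N^{1/3}$ and $|Q(w)|\le\e^{0.3|w|^2}$ on $\mathbb C$, then $|\Lambda_{-1}Q-T_RQ|\le C\e^{-R^2/40}$.
\end{lemma}

\begin{proof}
For $z=N\e^{i\omega}$, $|\omega|\le\pi$, we have $|w|^2=2N(1-\cos\omega)\ge4N\omega^2/\pi^2$ and
\[
\Gamma(N+1)\,|\e^zz^{-N-1}\,\dd z|\le C\sqrt N\,\e^{-|w|^2/2}\,\dd\omega.
\]
This gives (i). It also shows that the part of the circle where $|w|>R/2$ contributes to $\Lambda_{-1}Q$ at most
\[
C\e^{-R^2/40}\sqrt N\int_{-\pi}^{\pi}\e^{-|w|^2/10}\,\dd\omega\le C\e^{-R^2/40}.
\]
By Cauchy's estimate, the coefficients of $Q$ are bounded by $\e^{0.3}$. Thus $|Q(w)|\le C(2x)^{N^{1/3}}$ for $z=-x\le-N$, and the two rays of $\mathcal H$ contribute $O(\e^{-N})$.
\end{proof}

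\begin{theorem}\label{textra}
Let $8\le R\le N^{1/6}$ and $M=[R^2/50]$. Let $p$ be analytic on $|w|\le R$, with $|p(w)|\le\e^{0.3|w|^2}$ there. Let $p_R$ be the function on $\mathbb R$ which equals $p$ on $[-R/2,R/2]$ and $0$ elsewhere. Then
\begin{equation}\label{extra}
\bigl|T_Rp-\Lambda^{[M]}p_R\bigr|\le C\e^{-R^2/250}.
\end{equation}
In particular,
\begin{equation}\label{small}
|T_Rp|\le\e^{R^2/12}\sup_{-R/2\le w\le R/2}|p(w)|+C\e^{-R^2/250}.
\end{equation}
\end{theorem}

\begin{proof}
Write $p(w)=\sum p_kw^k$, $D=[0.6R^2]$ and $Q(w)=\sum_{k\le D}p_kw^k$. Cauchy's estimate on the circle of radius $\sqrt{k/0.6}$ gives
\begin{equation}\label{pk}
|p_0|\le1,\qquad|p_k|\le(0.6\,\e/k)^{k/2},\quad1\le k\le D.
\end{equation}
Since $\e v\le\e^v$, each term of $Q$ is bounded by $\e^{0.3|w|^2}$ on $\mathbb C$. Cauchy's estimate on $|w|=R$ gives
\[
|p(w)-Q(w)|\le\e^{0.3R^2}2^{-D}\le2\e^{-R^2/10},\qquad|w|\le R/2.
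\]
Therefore, by Lemma \ref{larc},
\begin{equation}\label{e1}
|T_Rp-\Lambda_{-1}Q|\le CR^2\e^{-R^2/40}.
\end{equation}

Next, let $0<h\le1/8$. By (\ref{pk}) and Lemma \ref{lmom}(i),
\[
\bigl(E|Q(Y_h)|^2\bigr)^{1/2}\le\sum_{k\le D}|p_k|\,\mu_{2k}(h)^{1/2}\le1+C\sum_{k\ge1}k^{1/4}(0.15)^{k/2}\le C.
\]
The Cauchy--Schwarz inequality and Lemma \ref{lmom}(ii) then yield
\begin{equation}\label{e2}
|\Lambda_hp_R-\Lambda_hQ|\le2\e^{-R^2/10}+CP(|Y_h|>R/2)^{1/2}\le C\e^{-R^2/10}.
\end{equation}

For complex $|h|\le3/2$, (\ref{pk}) and Lemma \ref{lmom}(i) give $|\Lambda_hQ|\le1+C\sum_k\sqrt k\,(0.9)^{k/2}\le C$. Hermite's formula for the interpolation error now shows that
\begin{equation}\label{e3}
\bigl|\Lambda_{-1}Q-\Lambda^{[M]}Q\bigr|
=\Biggl|\frac1{2\pi i}\int_{|h|=3/2}\frac{\Lambda_hQ}{h+1}\prod_{j=1}^M\frac{1+h_j}{h_j-h}\,\dd h\Biggr|
\le C\Bigl(\frac9{11}\Bigr)^M.
\end{equation}
By (\ref{weights}) and (\ref{e1})--(\ref{e3}), the left-hand side of (\ref{extra}) is at most
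\[
C\bigl(R^2\e^{-R^2/40}+\e^{4M-R^2/10}+(9/11)^M\bigr).
\]
As $\log(11/9)>1/5$, this proves (\ref{extra}). Inequality (\ref{small}) follows from (\ref{extra}) and (\ref{weights}).
\end{proof}

Inequality (\ref{small}) is of the classical two-constants type. A similar balance between truncation error and amplification appears in \cite{DT}. For a Laplace transform, the growth condition of Theorem \ref{textra} comes from positivity. This leads to the following result, whose hypotheses involve the real axis only.

\begin{theorem}\label{treal}
In the setting of Proposition \ref{cauchy}, let $2n\le N\le22n/5$ and $G(\sigma):=\log g(N\e^\sigma)$. Assume that
\begin{equation}\label{hyp}
|G^{(k)}(\sigma)|\le BN^{k/3},\qquad1\le k\le300,\quad-N^{-2/5}\le\sigma\le N^{-2/5}.
\end{equation}
Then, for $N\ge N_0(B)$, we have $p^{(k)}(0)=O(N^{-k/6})$ for $k\le300$, and
\begin{equation}\label{charlier}
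Tp=1+\sum_{k=2}^{299}\mu_k(-1)\frac{p^{(k)}(0)}{k!}+O(N^{-2}).
\end{equation}
The implied constants depend only on $B$.
\end{theorem}

\begin{proof}
Take $R^2=500\log N$. We have $p(w)=\exp G(\log(1+w/\sqrt N))$ and $G(0)=0$. Hence, by (\ref{hyp}) and the chain rule,
\begin{equation}\label{pder}
p(w)\le2,\qquad|p^{(k)}(w)|\le CN^{-k/6},\qquad-R\le w\le R,\quad k\le300.
\end{equation}
Now, $|Z(\beta)|\le Z(\re\beta)$ and $0\le N-2n\le6N/11$. For complex $|w|\le R$, (\ref{defg}) therefore gives
\[
|p(w)|\le p(\re w)\Bigl(\frac{|z|}{\re z}\Bigr)^{N-2n}
\le2\exp\Bigl(\frac3{11}\,\frac{N^2|w|^2}{(N-R\sqrt N)^2}\Bigr)\le2\e^{0.3|w|^2}.
\]

Let $Q$ be the Taylor polynomial of $p$ of degree $299$. By (\ref{pder}), $|Q(w)|\le C\e^{0.3|w|^2}$ on $\mathbb C$, and $|p-Q|\le CR^{300}N^{-50}$ on $[-R,R]$. Since $\e^{R^2/12}\le N^{42}$, inequality (\ref{small}), applied to a constant multiple of $p-Q$, shows that $T_R(p-Q)=O(N^{-2})$. By Lemma \ref{larc}(ii), $T_Rp=\Lambda_{-1}Q+O(N^{-2})$, which is the right-hand side of (\ref{charlier}).

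It remains to bound $Tp-T_Rp$. This is an integral over $z=N\e^{i\omega}$, $\omega_0\le|\omega|\le\pi/2$, where $N\cos\omega_0=N-R^2/8$. As $Z(\beta)=E\cosh(\beta X)$ is non-decreasing on $[0,\infty)$, we have there
\[
\frac{|Z(b\e^{i\omega})|}{Z(b)}\le\frac{Z(b\cos\omega_0)}{Z(b)}
=g(N\cos\omega_0)\,\e^{-R^2/8}(\cos\omega_0)^{2n-N}\le2\e^{-R^2/20}.
\]
Thus $|Tp-T_Rp|\le C\sqrt N\,N^{-25}$, which completes the proof.
\end{proof}

The sum in (\ref{charlier}) is the Poisson--Charlier expansion, obtained in \cite{JS} under growth conditions in the complex plane.

\section{Application to the trace of a unitary matrix}\label{s4}

We now obtain the bounds required in Theorem \ref{treal} for $X=\re\tr U$. Put
\[
b=l\e^\tau,\qquad f(\tau):=\log Z_l(b).
\]
Dots and superscripts $(k)$ denote derivatives in $\tau$, that is, powers of $b\,\dd/\dd b$. Define $\theta=\theta(\tau)\in(0,\pi/2)$ by
\[
\sin\theta=\frac{E(\det U\,\e^{b\re\tr U})}{Z_l(b)}.
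\]
To see that this is possible, expand the exponential. Each $E(\det U(\tr U)^i(\tr U^*)^j)$ is the integral of a character, so it is non-negative, and it equals $1$ for $i=0$, $j=l$. The quotient is therefore positive. It is less than $1$ because $\det U$ is not constant.

We will use two known facts. The first (Tracy and Widom \cite{TW}; see also \cite{Hi}) is that $\Phi:=\cos^2\theta$ satisfies
\[
\ddot f=b^2\Phi,\qquad
\ddot\Phi=\frac12\Bigl(\frac1\Phi+\frac1{\Phi-1}\Bigr)\dot\Phi^2-2b^2\Phi(\Phi-1)+2l^2\,\frac{\Phi-1}{\Phi}.
\]
In terms of $\theta$, these equations read
\begin{equation}\label{ode}
\ddot f=b^2\cos^2\theta,\qquad\ddot\theta=\theta H(\theta),\qquad
H(\theta):=l^2\frac{\tan\theta}{\theta\cos^2\theta}-b^2\,\frac{\sin2\theta}{2\theta}.
\end{equation}
The second follows from Weyl's integration formula, Laplace's method and Mehta's integral: for fixed $l$,
\begin{equation}\label{infty}
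Z_l(b)\sim K_l\,\e^{lb}b^{-l^2/2},\qquad b\to\infty.
\end{equation}

Note that
\begin{equation}\label{Hform}
H(\theta)=l^2-b^2+\theta^2\bigl(l^2A_1(\theta)+b^2A_2(\theta)\bigr),
\end{equation}
where $A_1$ and $A_2$ are fixed functions, analytic in $|\theta|<\pi/2$. The function $\tan\theta/(\theta\cos^2\theta)$ is a power series in $\theta^2$ with positive coefficients, and $-(\dd/\dd v)(\sin v/v)\ge cv$ on $[0,\pi]$. Hence
\begin{equation}\label{mono}
H(\alpha_2)-H(\alpha_1)\ge c\,(l^2+b^2)(\alpha_2^2-\alpha_1^2),\qquad0\le\alpha_1\le\alpha_2<\pi/2.
\end{equation}

We begin with the range $b>l$, in which we use the notation
\[
d:=b-l,\qquad\rho:=\frac db=1-\e^{-\tau},\qquad\delta:=\frac b{d^3}=\frac1{b^2\rho^3}.
\]
Observe that $\delta$ decreases in $\tau$. Let a subscript $0$ indicate values at a real point $\tau_0>0$. On the complex disc $|\tau-\tau_0|\le\rho_0/4$, we have $|b-b_0|=|d-d_0|\le0.3\,d_0$. Thus $b$, $d$, $\rho$ and $\delta$ change there by bounded factors, and we drop the subscript in estimates. The first lemma provides approximate solutions of (\ref{ode}).

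\begin{lemma}\label{lapp}
For each $j\ge1$, there is a function $\theta_j$ with values in $(0,\pi/2)$, defined wherever $\delta$ is small enough in terms of $j$, with the following properties. The constants depend only on $j$.

\textup{(i)} $\theta_j^2\asymp\rho$ and $|\dot\theta_j|\le C\theta_j/\rho$.

\textup{(ii)} $|\ddot\theta_j/\theta_j-H(\theta_j)|\le C\delta^{j+1}b^2\rho$.

\textup{(iii)} The function $\sin^2\theta_j$ extends analytically to each disc $|\tau-\tau_0|\le\rho_0/6$. There, it is $O(\rho)$ and
\[
b^2\cos^2\theta_j=lb+\frac{lb}{8d^2}+O\Bigl(\frac lb\,\frac{\delta}{\rho^2}\Bigr).
\]
\end{lemma}

\begin{proof}
For a function $v$, put $\mathcal Nv:=\ddot v+\bigl((1+\e^v)^{-1}-\frac12\bigr)\dot v^2$. If $\alpha=\arctan\e^{v/2}$, direct differentiation gives
\begin{equation}\label{resid}
\ddot\alpha-\alpha H(\alpha)=\tfrac12\sin\alpha\cos\alpha\,\bigl(\mathcal Nv-2l^2(1+\e^v)^2+2b^2\bigr).
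\end{equation}
Set $\mathcal N_{-1}:=0$ and define recursively, for $i\ge0$,
\begin{equation}\label{rec}
l(1+\e^{v_i})=b\Bigl(1+\frac{\mathcal N_{i-1}}{2b^2}\Bigr)^{1/2},\qquad\mathcal N_i:=\mathcal Nv_i.
\end{equation}
Thus $v_0=\log(d/l)$, $\dot v_0=b/d$, $\ddot v_0=-lb/d^2$ and $\mathcal N_0=-b^2/(2d^2)$. We work on discs around $\tau_0$ whose radii decrease with $i$ from $\rho_0/4$ to $\rho_0/6$, and claim that
\begin{equation}\label{ind}
\mathcal N_i-\mathcal N_{i-1}=O(\delta^i\rho^{-2}),\qquad0\le i\le j.
\end{equation}
This holds for $i=0$. Suppose that it holds up to $i$, and note that $1/(b\rho^2)=\delta d$. Then (\ref{rec}) gives
\[
l\e^{v_i}=d(1+O(\delta)),\qquad l(\e^{v_{i+1}}-\e^{v_i})=O(\delta^{i+1}d).
\]
Hence $v_{i+1}$ is analytic and $v_{i+1}-v_i=O(\delta^{i+1})$. Also, $(1+\e^{v_i})^{-1}$ is bounded, and it changes by $O(\delta^{i+1})$ when $i$ is replaced by $i+1$. On a smaller disc, Cauchy's estimates give $\dot v_i=O(1/\rho)$ and $(v_{i+1}-v_i)^{(k)}=O(\delta^{i+1}\rho^{-k})$ for $k=1,2$. This proves (\ref{ind}) for $i+1$.

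Let $\theta_j:=\arctan\e^{v_j/2}$ for real $\tau$; this function does not depend on $\tau_0$. We have
\[
\sin^2\theta_j=\frac{\e^{v_j}}{1+\e^{v_j}}=\rho(1+O(\delta)),\qquad\dot\theta_j=\tfrac12\dot v_j\sin\theta_j\cos\theta_j,
\]
which gives (i). For $v=v_j$, the last factor in (\ref{resid}) is $\mathcal N_j-\mathcal N_{j-1}$. So (ii) follows from (\ref{ind}) and $\rho^{-2}=\delta b^2\rho$. Finally, by (\ref{rec}) and (\ref{ind}),
\[
b^2\cos^2\theta_j=lb\Bigl(1-\frac1{4d^2}+O\Bigl(\frac\delta{d^2}\Bigr)\Bigr)^{-1/2}.
\]
Since $d^{-2}=O(\delta)$ and $lb/d^2=(l/b)\rho^{-2}$, we obtain (iii).
\end{proof}

Next, we compare $\theta$ with $\theta_j$. We use barriers which degenerate at the ends of an interval, a classical device (see \cite{Os}), so that no boundary values are needed.

\begin{lemma}\label{lstrong}
For each $k\ge0$, there are $\delta_k>0$ and $C_k$ such that
\[
\Bigl|\Bigl(\ddot f-lb-\frac{lb}{8d^2}\Bigr)^{(k)}\Bigr|\le C_k\,\frac lb\,\frac{\delta}{\rho^{k+2}}\qquad\text{if }b>l\text{ and }\delta\le\delta_k.
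\]
\end{lemma}

\begin{proof}
Fix $j\ge1$ and put $m=j+1$. We will first see that, for small $\delta$,
\begin{equation}\label{comp}
\theta=\theta_j(1+O(\delta^m)).
\end{equation}
Let $y=8(\tau-\tau_0)/\rho_0\in(-1,1)$ and $\chi=1-y^{2m}$. Then $|\dot\chi|\le C|y|^{2m-1}/\rho$ and $|\ddot\chi|\le Cy^{2m-2}/\rho^2$.

Take first $\psi=\theta_j/\chi$. The quotient $\theta/\psi$ tends to $0$ at both ends of the interval, so it has an interior maximum $\lambda$. At that point, by Lemma \ref{lapp},
\[
H(\theta)=\frac{\ddot\theta}{\theta}\le\frac{\ddot\psi}{\psi}\le H(\theta_j)+Cb^2\rho\Bigl(\delta^m+\frac{\delta y^{2m-2}}{\chi^2}\Bigr).
\]
If $\lambda>1$, then (\ref{mono}) gives $H(\theta)-H(\theta_j)\ge cb^2\rho(\lambda^2/\chi^2-1)$ there. As $\chi^2\le1-y^{2m}$, we get
\[
\lambda^2-1\le C\delta^m+\bigl(C\delta y^{2m-2}-y^{2m}\bigr)=O(\delta^m),
\]
where the upper bound holds because the bracket is positive only if $y^2<C\delta$.

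Take now $\psi=\theta_j\chi^2$. Then $\theta/\psi$ has an interior minimum $\lambda$, at which
\[
H(\theta)\ge\frac{\ddot\psi}{\psi}=\frac{\ddot\theta_j}{\theta_j}+4\frac{\dot\theta_j\dot\chi}{\theta_j\chi}+2\frac{\ddot\chi}{\chi}+2\frac{\dot\chi^2}{\chi^2}.
\]
The sum of the last three terms is at least $-Cy^{2m-2}/\rho^2$. This is clear for $|y|\le1/2$. For $|y|>1/2$, the sum is at least $\rho^{-2}(c\chi^{-2}-C\chi^{-1})\ge-C\rho^{-2}$. If $\lambda<1$, then (\ref{mono}) yields
\[
1-\lambda^2\chi^4\le C(\delta^m+\delta y^{2m-2}).
\]
Since $2(1-\lambda^2\chi^4)\ge1-\lambda^2+y^{2m}$, we find as before that $1-\lambda^2\le C\delta^m$. As $\chi=1$ at the arbitrary point $\tau_0$, the two bounds prove (\ref{comp}).

Next, we need rough bounds for derivatives. Consider $q=\theta/\sqrt{\rho_0}$ as a function of $y$. It is bounded and satisfies
\[
q_{yy}=\tfrac1{64}\,\rho_0^2\,q\,H(\sqrt{\rho_0}\,q).
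\]
Along the solution, each partial derivative of the right-hand side in $(q,y)$ is bounded by a power of $1/\delta$. Indeed, if $b_0\le2l$, then $\theta$ stays away from $\pi/2$, and (\ref{Hform}) gives the bound $Cb^2\rho^3=C/\delta$. If $b_0>2l$, then $\delta\asymp b^{-2}$, and $\cos^2\theta\ge c/b$ by (\ref{comp}) with $j=1$ and Lemma \ref{lapp}(iii). So the bound is a power of $b$. It follows that $q_{yy}$, and hence $q_y$, is bounded by a power of $1/\delta$. Differentiating the equation, we see that the same is true for every derivative of $q$, with exponents which do not depend on $j$.

Let $E_j:=\rho_0^2b^2(\sin^2\theta-\sin^2\theta_j)$, and let $\|\cdot\|$ be the sup-norm on $|y|<1$. By (\ref{comp}), $\|E_j\|\le C\delta^j$. By the previous paragraph, Lemma \ref{lapp}(iii) and Cauchy's estimates, $\|\partial_y^{2k}E_j\|\le C\delta^{-a}$, where $a\ge0$ depends only on $k$. The Landau--Kolmogorov inequality on an interval gives
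\[
\|\partial_y^kE_j\|\le C\bigl(\|E_j\|+\|E_j\|^{1/2}\|\partial_y^{2k}E_j\|^{1/2}\bigr)\le C\delta^2,
\]
provided that we choose $j\ge a+4$. Finally, $\delta\le Cl/b$. This is trivial for $b\le2l$, and otherwise $\delta\le8/b^2$. The result now follows from (\ref{ode}), Lemma \ref{lapp}(iii) and Cauchy's estimates.
\end{proof}

In the remaining range, $\theta$ is small.

\begin{lemma}\label{lweak}
Let $K>0$ and $k\ge0$. For $l$ large enough and $\tau\le Kl^{-2/3}$, we have $|(\sin^2\theta)^{(k)}|\le Cl^{(2k-2)/3}$. If $b\le l/2$, we also have $|(\sin^2\theta)^{(k)}|\le C$. The constants depend only on $K$ and $k$.
\end{lemma}

\begin{proof}
Put $s=l^{2/3}\tau$, $q=l^{1/3}\theta$ and $V(s)=l^{2/3}(1-\e^{2\tau})$. For $s\le K+2$, the function $V$ is bounded below and each of its derivatives is bounded. By (\ref{ode}), (\ref{Hform}) and (\ref{mono}),
\begin{equation}\label{qode}
\frac{q_{ss}}{q}=V+q^2\bigl(A_1(\theta)+\e^{2\tau}A_2(\theta)\bigr)\ge V+cq^2.
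\end{equation}
Fix $s_0\le K+1$ and an integer $m\ge1$. Let $W=1+\max(V(s_0),0)$ and $\chi=1-(s-s_0)^2$. At a maximum of $q\chi^{2m+1}$ on $|s-s_0|<1$, we have $q_{ss}/q\le C\chi^{-2}$. By (\ref{qode}), $W+q^2\le C\chi^{-2}$ at that point, that is, $q\chi\le C$ and $\chi^2\le C/W$. Consequently,
\[
q(s_0)\le CW^{-m}\qquad\text{for every }m.
\]
In particular, $\theta=O(l^{-1/3})$. The equality in (\ref{qode}) shows that $q_{ss}$, and hence $q_s$, is also $O(W^{-m})$ for every $m$. By differentiation, the same holds for each higher derivative. It remains to note that $\sin^2\theta=l^{-2/3}q^2(\sin\theta/\theta)^2$, that $W\ge1$, and that $W\ge\frac34l^{2/3}$ when $b\le l/2$.
\end{proof}

We collect these estimates in the form in which they will be used.

\begin{corollary}\label{cder}
Let $\nu:=b\min(b,l)$ and $r(\tau):=f(\tau)-lb+\frac12l^2\log b-\log K_l$.

\textup{(i)} For each $k\ge1$, if $b>l$ and $\delta$ is small enough, then
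\[
r=-\tfrac18\log\rho+O(\delta),\qquad|r^{(k)}|\le C_k\,\frac lb\,\rho^{-k},\qquad\rho^{-3}\le C\nu.
\]

\textup{(ii)} For each $k\ge3$, if $b$ is large enough, then $|f^{(k)}|\le C_k\nu^{k/3}$ for all $l$.

\textup{(iii)} As $b\to\infty$, $\ddot f\sim\nu$ uniformly in $l$. Moreover, $\dot f\le\ddot f\le\frac{11}5\dot f$ for large $b$ and all $l$.
\end{corollary}

\begin{proof}
The function $r_*:=-\frac18\log\rho$ has derivatives $\dot r_*=-l/(8d)$ and $\ddot r_*=lb/(8d^2)$. Since $\ddot r=\ddot f-lb$, Lemma \ref{lstrong} gives
\[
|\ddot r-\ddot r_*|\le C\,\frac lb\,\frac\delta{\rho^2}=Cl^{-2}\e^{-3\tau}(1-\e^{-\tau})^{-5}.
\]
Thus $\dot r-\dot r_*$ has a limit as $\tau\to\infty$. By (\ref{infty}), $r-r_*\to0$, so this limit is $0$. Integrating twice from $+\infty$, we obtain $\dot r-\dot r_*=O(l\delta/(b\rho))$ and $r-r_*=O(l\delta/b)$. The bounds for higher derivatives follow from Lemma \ref{lstrong} and from Cauchy's estimates for $\dot r_*$. If $b\le2l$, then $\rho^{-3}=\delta b^2\le2\nu$, and otherwise $\rho\ge1/2$. This proves (i).

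Where $b>l$ and $\delta$ is small, (i) implies (ii) and $\ddot f=\nu(1+O(d^{-2}))$, with $d\ge b^{1/3}$. Elsewhere, $b-l\le Cb^{1/3}$, so that $l\ge b/2$ and $\tau\le Kl^{-2/3}$ for large $b$. In this case, we apply Lemma \ref{lweak} to $\ddot f=b^2-b^2\sin^2\theta$. It gives $\ddot f\sim b^2\sim\nu$. For $k\ge3$, it also gives $f^{(k)}=O(b^2)$ if $b\le l/2$, and $f^{(k)}=O(l^{2k/3})$ if $b>l/2$. This proves (ii) and the first part of (iii).

Finally, $\ddot f-\dot f=b^2(\log Z_l)''(b)\ge0$, since a Laplace transform is log-convex. As $\ddot f>0$ and $\dot f\to0$ when $b\to0$, we also have
\[
\dot f\ge(1+o(1))\int_{\sqrt b}^b\min(\beta,l)\,\dd\beta\ge\bigl(\tfrac12+o(1)\bigr)\nu.\qedhere
\]
\end{proof}

\section{Applications to permutations without long increasing subsequences}\label{s5}

By (\ref{gen}), Proposition \ref{cauchy} applies to $Z_l$, with $a_n=u_{n,l}/(4^nn!^2)$. The function $G$ of Theorem \ref{treal} is
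\begin{equation}\label{G}
G(\sigma)=f(\tau+\sigma)-f(\tau)+N(1-\e^\sigma)+(N-2n)\sigma.
\end{equation}
We are free to choose $b$ and $N$. An explicit choice leads to (\ref{closed}).

\begin{theorem}\label{main1}
There is an absolute constant $C$ with the following property. Let $1\le l<2\sqrt n$, and put
\[
\Delta:=\frac{nl^2}{(4n-l^2)^3},\qquad
A_{n,l}:=\frac{2^{2n+1}\,n!^2\,K_l\,l^{2n+l^2/2}}{\Gamma(2n+1+l^2/2)}\biggl(\frac{4n+l^2}{4n-l^2}\biggr)^{1/8}.
\]
If $\Delta\le1/C$, then $|u_{n,l}/A_{n,l}-1|\le C\Delta$.
\end{theorem}

\begin{proof}
Take $N=2n+l^2/2$ and $b=N/l$. Then $2n\le N\le4n$, $b>l$, $\nu=N$ and
\[
\rho=\frac{4n-l^2}{4n+l^2},\qquad\delta=\frac{4l^2(4n+l^2)}{(4n-l^2)^3}\le32\Delta.
\]
Since $\delta\ge b^{-2}\ge N^{-2}$, a small $\Delta$ forces $N$ to be large. By (\ref{G}), $G(\sigma)=r(\tau+\sigma)-r(\tau)$. Corollary \ref{cder}(i) gives $\rho\ge cN^{-1/3}$, so $\rho$ and $\delta$ change by bounded factors for $|\sigma|\le N^{-2/5}$. For these $\sigma$ and $1\le k\le300$, it follows that
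\[
|G^{(k)}(\sigma)|\le C(l/b)\rho^{-k}\le CN^{k/3}.
\]
Thus Theorem \ref{treal} applies. Moreover, by the chain rule, for $2\le k\le299$,
\[
|p^{(k)}(0)|\le C\,\frac lb\,(\rho^2N)^{-k/2}\le\frac{Cl}{b\rho^2N}=\frac C{b^2\rho^2}\le C\delta.
\]
Hence $Tp=1+O(\delta)$. By Corollary \ref{cder}(i) again, $Z_l(b)=K_l\e^Nb^{-l^2/2}\rho^{-1/8}(1+O(\delta))$. Inserting both estimates in (\ref{coef}), we obtain
\[
\frac{u_{n,l}}{4^nn!^2}=\frac{2K_l\,l^N}{\Gamma(N+1)}\,\rho^{-1/8}(1+O(\delta)).\qedhere
\]
\end{proof}

\begin{example}
Table \ref{tab} shows that the formula is already accurate for $n=10$, where the critical value $2\sqrt n$ is about $6.3$.
\begin{table}[ht]
\centering
\caption{Comparison of $A_{n,l}$ with the exact values for $n=10$}\label{tab}
\smallskip
\begin{tabular}{lccccc}
\hline
$l$&1&2&3&4&5\\
\hline
$u_{10,l}$&1&16\,796&586\,590&2\,190\,688&3\,291\,590\\
$A_{10,l}/u_{10,l}$&1.000&1.001&1.003&1.007&1.014\\
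\hline
\end{tabular}
\end{table}
\end{example}

A second choice of $b$ and $N$ cancels the first two derivatives of $G$. It is less explicit, but works for every $l$.

\begin{theorem}\label{main2}
Let $S_{n,l}$ be as in \textup{(\ref{stir})}. There is an absolute constant $C$ such that
\[
\Bigl|\frac{u_{n,l}}{S_{n,l}}-1\Bigr|\le Cn^{-2/3},\qquad1\le l\le n.
\]
\end{theorem}

\begin{proof}
We may assume that $n$ is large. The function $\dot f$ increases strictly from $0$ to $\infty$, so there is a unique $\tau$ with $\dot f(\tau)=2n$. Let $N=\ddot f(\tau)$, as in (\ref{stir}). Since $\ddot f\le b^2$ everywhere, we have $2n\le b^2/2$, so $b$ is large. By Corollary \ref{cder}(iii), $2n\le N\le22n/5$ and $N\asymp\nu$.

From (\ref{G}), $G'(0)=G''(0)=0$. For $|\sigma|\le N^{-2/5}$ and $3\le k\le300$, Corollary \ref{cder}(ii) gives $|G^{(k)}(\sigma)|\le CN^{k/3}$. Integrating the bound for $k=3$, we get $|G''|\le CN^{3/5}$ and $|G'|\le CN^{1/5}$. Thus (\ref{hyp}) holds. In (\ref{charlier}), the term $k=2$ vanishes. The term $k=3$ is $O(1/N)$ by (\ref{mom}), and the remaining terms are $O(N^{-2/3})$. Hence $Tp=1+O(N^{-2/3})$, and the result follows from (\ref{coef}) and Stirling's formula.
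\end{proof}

We turn to the consequences of Theorem \ref{main1} for the distribution of $\ell_n$. For $0<x\le1$, let
\[
I(x):=x-1-(1+2x)\log x+2(1+x)\log\frac{1+x}2,\qquad J(x):=I(x)-\frac23(1-\sqrt x)^3.
\]
With $x=l^2/(4n)$, $I$ is the rate function of \cite{LS,DZ}. We have $J(1)=J'(1)=0$ and
\[
J''(x)=\frac{1-x}{x^2}\Bigl(\frac1{1+x}-\frac{\sqrt x}2\Bigr).
\]
So $J$ is positive and decreasing on $(0,1)$, and $J(x)\sim(1-x)^4/24$ as $x\to1$. We also put
\[
\gamma_l:=K_l\,l^{1/12-l^2/2}\,\e^{3l^2/4-\zeta'(-1)},
\]
where $\zeta$ is the Riemann zeta function. By the classical expansion of the Barnes function, $\gamma_l=1+O(l^{-2})$. Finally, we recall from \cite{DIK,BBD} that
\begin{equation}\label{tail}
F(\xi)=2^{1/24}\e^{\zeta'(-1)}|\xi|^{-1/8}\e^{-|\xi|^3/12}\Bigl(1+\frac3{64|\xi|^3}+O(|\xi|^{-6})\Bigr),\qquad\xi\to-\infty.
\end{equation}

\begin{corollary}\label{clow}
Let $x=\min(1,l^2/(4n))$ and let $\xi$ be as in \textup{(\ref{bdj})}.

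\textup{(i)} Uniformly for $n(1-x)^3\ge C$,
\[
P(\ell_n\le l)=\frac{\sqrt2\,\e^{\zeta'(-1)}\gamma_l\,\e^{-nI(x)}}{l^{1/12}(1+x)^{3/8}(1-x)^{1/8}}\Bigl(1+O\Bigl(\frac1{n(1-x)^3}\Bigr)\Bigr).
\]

\textup{(ii)} As $n\to\infty$, uniformly in $1\le l\le n$,
\[
P(\ell_n\le l)\sim\frac{\sqrt2\,\gamma_l\,\e^{-nJ(x)}}{x^{1/24}(1+x)^{3/8}(1+\sqrt x)^{1/8}}\,F(\xi).
\]

\textup{(iii)} If $l=o(n^{1/3})$, then the quotient of the left and right sides of \textup{(\ref{regev})} is $\exp(-l^4/(16n)+o(1))$. Thus Regev's formula holds for $l=o(n^{1/4})$ and fails for $l\asymp n^{1/4}$.

\textup{(iv)} For $1\le l\le2\sqrt n$, we have $P(\ell_n\le l)\sim F(\xi)$ if and only if $\xi=o(n^{1/12})$.
\end{corollary}

\begin{proof}
For $x<1$, we have $\Delta=x/(16n(1-x)^3)$ and $2n+l^2/2=2n(1+x)$. Part (i) follows by applying Stirling's formula to $n!$ and $\Gamma(2n+1+l^2/2)$ in $A_{n,l}/n!$.

For (ii), it is enough to consider sequences along which $\xi\to-\infty$ or $\xi$ is bounded below. In the first case, $|\xi|=2n^{1/3}(1-\sqrt x)$, so $n(1-x)^3\to\infty$, and we divide (i) by (\ref{tail}). In the second case, $l\to\infty$ and $1-x=O(n^{-1/3})$. The factor in front of $F(\xi)$ then tends to $1$, and (\ref{bdj}) applies.

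Part (iii) follows from Theorem \ref{main1}, since $2^{2n+1}n!^2/(2n)!\sim2\sqrt{\pi n}$ and, for $a=l^2/2=o(n^{2/3})$,
\[
\frac{(2n)!\,(2n)^a}{\Gamma(2n+1+a)}=\exp\Bigl(-\frac{a^2}{4n}+o(1)\Bigr).
\]

For (iv), we use (ii). If $x\to1$, the factor in front of $F(\xi)$ is asymptotic to $\e^{-nJ(x)}$, and $nJ(x)=(1+o(1))\,\xi^4/(24n^{1/3})$. If $x$ stays away from $1$, that factor is $O(n^{1/24}\e^{-cn})$.
\end{proof}

\begin{remark}
The orders of the errors in both theorems are attained. If $\xi$ tends to a fixed negative value, then $\Delta\to1/(16|\xi|^3)$. By (\ref{bdj}), $u_{n,l}/A_{n,l}$ then tends to the last factor in (\ref{tail}). So $\Delta$ cannot be replaced by $o(\Delta)$ in Theorem \ref{main1}.

As for Theorem \ref{main2}, we have $\mu_4(-1)=3-6/N$. Keeping the term $k=4$ in its proof gives
\[
u_{n,l}/S_{n,l}=1+\frac{f^{(4)}(\tau)}{8N^2}+O(n^{-5/6}).
\]
For large $l$, the saddle points corresponding to consecutive $n$ are $O(l^{-2})$ apart in $|\tau|\le Kl^{-2/3}$, where $f^{(5)}=O(l^{10/3})$. A uniform error $o(n^{-2/3})$ would therefore give $f^{(4)}=o(l^{8/3})$ on this whole interval, for every $K$. By the Poissonized form of (\ref{bdj}) (see \cite{BDJ}), $f-b^2/4$ at $\tau=sl^{-2/3}$ tends to $\log F(-2^{1/3}s)$. Then $\log F$ would be a polynomial, which is impossible because it is non-constant and vanishes at $+\infty$.
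\end{remark}

\end{document}
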